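\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\F}{\mathscr{F}}
\newcommand{\Sg}{\mathscr{S}}
\newcommand{\al}{\alpha}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ntn}{Notation}

\begin{document}

\title{A short proof that the factorization function takes few values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $f(n)$ for the number of ways of expressing $n$ as an unordered product of integers greater than $1$. Balasubramanian and Srivastav proved that $f$ takes at most $\exp\bigl((C+o(1))\sqrt{\log x/\log\log x}\bigr)$ values up to $x$, with $C=2\pi\sqrt{2/3}$. We give a short counting proof of their theorem, including its error term. The same proof lowers the constant to $2\pi/\sqrt3$.
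\end{abstract}

\maketitle

\section{Introduction}

A \emph{factorization} of a positive integer $n$ is a multiset of integers greater than $1$ with product $n$. We write $f(n)$ for the number of factorizations of $n$, with $f(1)=1$. Thus $f(20)=4$, the factorizations being
$$20,\qquad 2\cdot 10,\qquad 4\cdot 5,\qquad 2\cdot2\cdot5 .$$
Oppenheim \cite{Opp} found the average order of $f$, and Canfield, Erd\H{o}s and Pomerance \cite{CEP} found its maximal order. Our subject is the size of its range.

\begin{defn}
For $x\ge1$, put $\F(x)=\{f(n): n\ge 1\}\cap[1,x]$.
\end{defn}

The estimate $\#\F(x)=x^{o(1)}$ is stated without proof in \cite{CEP}. Luca, Mukhopadhyay and Srinivas \cite{LMS} established it in the form
$$\#\F(x)=x^{O(\log\log\log x/\log\log x)},$$
and Balasubramanian and Luca \cite{BL} then obtained
$$\#\F(x)\le \exp\bigl(9(\log x)^{2/3}\bigr)\qquad (x\ge1).$$
The best earlier bound known to us is due to Balasubramanian and Srivastav \cite[Theorem 1.2]{BS}: for large $x$,
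\begin{equation}\label{bound}
\#\F(x)\le\exp\left(C\sqrt{\frac{\log x}{\log\log x}}
\left(1+O\left(\frac{\log\log\log x}{\log\log x}\right)\right)\right),
\end{equation}
with $C=2\pi\sqrt{2/3}$. We give a simpler proof of this result, which also divides the constant by $\sqrt2$.

\begin{thm}\label{main}
For all sufficiently large $x$, the bound \eqref{bound} holds with $C=2\pi/\sqrt3$, and hence also with $C=2\pi\sqrt{2/3}$.
\end{thm}

The proof, in Sections \ref{outline}--\ref{proof}, is self-contained. The last section, which is not needed for the theorem, shows that counting prime signatures cannot give a smaller constant.

\section{Outline of the proof}\label{outline}

\begin{defn}
Let $n=p_1^{\al_1}\cdots p_r^{\al_r}$, with distinct primes $p_i$ and $\al_1\ge\dots\ge\al_r\ge1$. The \emph{signature} of $n$ is the partition $(\al_1,\dots,\al_r)$. We write $\Sg(x)$ for the set of signatures of the integers $n$ with $f(n)\le x$.
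\end{defn}

Since the signature of $n$ determines $f(n)$, we have
\begin{equation}\label{reduce}
\#\F(x)\le\#\Sg(x).
\end{equation}
This reduction, and the idea of treating small and large exponents differently, appear in \cite{LMS} and \cite{BS}. As in \cite{BS}, our main term comes from a count of partitions, and a crude bound suffices for the few large exponents.

The simplification lies in how the exponents are controlled. In \cite{BS}, a generating function in $r$ variables is used to bound $f(n)$ below by a hypergeometric series. One term of that series is selected through the root of an equation depending on the signature, and is estimated by inequalities of Stirling type. Both the root and $r$ must then be bounded. Here we just count ordered products with a number of factors that depends on $x$ alone, and we truncate the exponents at a height $T$.

\begin{ntn}
From now on $x$ is sufficiently large, $p(m)$ is the partition function, and
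$$L=\log x,\qquad \ell=\log\log x,\qquad T=\bigl\lceil \ell^3\sqrt L\,\bigr\rceil .$$
All implied constants are absolute.
\end{ntn}

\begin{prop}\label{key}
There is a number $M=M(x)=\dfrac{2L}{\ell}\left(1+O\left(\dfrac{\log\ell}{\ell}\right)\right)$ such that every $(\al_1,\dots,\al_r)\in\Sg(x)$ satisfies
\begin{itemize}
\item[(a)] $\sum_{i=1}^r\min(\al_i,T)\le M$;
\item[(b)] $\al_i\le\exp(2\ell^2)$ for each $i$.
\end{itemize}
\end{prop}

To deduce the theorem we need only the classical upper bound for partitions. We include the usual argument (compare \cite[Chapter 14]{Ap}).

\begin{lem}\label{part}
For $y>0$, we have $\sum_{0\le m\le y}p(m)\le\exp\bigl(\pi\sqrt{2y/3}\bigr)$.
\end{lem}

\begin{proof}
For any $t>0$, the sum is at most
$$e^{ty}\sum_{m\ge0}p(m)e^{-tm}
=e^{ty}\prod_{a\ge1}\frac1{1-e^{-ta}}
=\exp\Biggl(ty+\sum_{j\ge1}\frac1{j(e^{jt}-1)}\Biggr)
\le\exp\left(ty+\frac{\pi^2}{6t}\right).$$
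Take $t=\pi/\sqrt{6y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Truncate each signature in $\Sg(x)$ by replacing every $\al_i$ with $\min(\al_i,T)$. By Proposition \ref{key}(a), the result is a partition with sum at most $M$. By Lemma \ref{part}, there are at most $\exp(\pi\sqrt{2M/3})$ such partitions.

To recover the signature from its truncation, we need only restore the parts equal to $T$. There are at most $M/T$ of them, and by Proposition \ref{key}(b) each can be restored in at most $\exp(2\ell^2)$ ways. Hence
\begin{equation}\label{upper}
\log\#\Sg(x)\le\pi\sqrt{\frac{2M}3}+\frac{2\ell^2M}{T}
=\frac{2\pi}{\sqrt3}\sqrt{\frac L\ell}\left(1+O\left(\frac{\log\ell}\ell\right)\right),
\end{equation}
because $\ell^2M/T=O(\sqrt L/\ell^2)$. The theorem follows from \eqref{reduce}.
\end{proof}

\section{Preliminary lemmas}

Proposition \ref{key} rests on two elementary inequalities.

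\begin{lem}\label{binom}
For positive integers $a$ and $k$,
$$\binom{a+k}{k}\ge\left(\frac kT\right)^{\min(a,T)}
\qquad\text{and}\qquad
\binom{a+k}{k}\ge\left(\frac ak\right)^{k}.$$
\end{lem}

\begin{proof}
We have
$$\binom{a+k}{k}=\prod_{j=1}^{a}\left(1+\frac kj\right)=\prod_{j=1}^{k}\left(1+\frac aj\right).$$
In the first product every factor exceeds $1$, and those with $j\le T$ exceed $k/T$. In the second, every factor exceeds $a/k$.
\end{proof}

\begin{lem}\label{order}
If $n$ has signature $(\al_1,\dots,\al_r)$ and $k$ is a positive integer, then
$$\prod_{i=1}^r\binom{\al_i+k}{k}\le(k+1)!\,f(n).$$
\end{lem}

\begin{proof}
The $\al_i$ copies of $p_i$ can be distributed among $k+1$ places in $\binom{\al_i+k}{k}$ ways. So the left side counts the ordered $(k+1)$-tuples of positive integers with product $n$. Each such tuple is obtained by padding a factorization of $n$ with $1$'s to length $k+1$ and then ordering it, in one of at most $(k+1)!$ ways.
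\end{proof}

Lemma \ref{order} is not new. Apart from a factor $e$, it is what a single term of the series in \cite[Lemma 3.6]{BS} gives, and it also follows from the exact formula in \cite[Theorem 1]{Sp}. An ordered count is likewise divided by a factorial in the proof of \cite[Theorem 1]{LMS}.

\section{Proof of Proposition \ref{key}}\label{proof}

Take $k=\lfloor L/\ell^2\rfloor$, so that $(k+1)!\le (k+1)^k\le L^k\le e^{L/\ell}$. For $(\al_1,\dots,\al_r)\in\Sg(x)$, Lemma \ref{order} gives
\begin{equation}\label{one}
\sum_{i=1}^r\log\binom{\al_i+k}{k}\le L+\frac L\ell .
\end{equation}
Now $\log(k/T)=\ell/2+O(\log\ell)$, which is positive. By \eqref{one} and the first bound in Lemma \ref{binom}, part (a) holds with
$$M=\frac{L+L/\ell}{\log(k/T)}=\frac{2L}\ell\left(1+O\left(\frac{\log\ell}\ell\right)\right).$$
All terms in \eqref{one} are positive. Keeping only the $i$th and using the second bound in Lemma \ref{binom}, we get
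$$\log\al_i\le\log k+\frac{L+L/\ell}{k}=(1+o(1))\,\ell^2,$$
which gives (b). This proves the proposition, and with it Theorem \ref{main}. \qed

\section{Concluding remarks}

It is remarked in \cite[Section 5]{BS} that $\sqrt{L/\ell}$ is the right order of magnitude for the logarithm of the number of signatures. Truncation shows that the constant in \eqref{upper} is also the right one.

\begin{prop}
We have
$$\log\#\Sg(x)=\frac{2\pi}{\sqrt3}\sqrt{\frac L\ell}\left(1+O\left(\frac{\log\ell}\ell\right)\right).$$
\end{prop}

\begin{proof}
By \eqref{upper}, only the lower bound is needed. Let $n>1$ have a signature with $r$ parts and sum $s$. Any factorization of $n$ can be written as a word of length $s$ in the $r$ primes, cut at some of its $s-1$ gaps. Thus $f(n)\le(2r)^s$. Put
$$m=\left\lfloor\frac{L}{\log(2T)}\right\rfloor=\frac{2L}\ell\left(1+O\left(\frac{\log\ell}\ell\right)\right).$$
Then $\Sg(x)$ contains every partition with sum at most $m$ and at most $T$ parts. By conjugation, these are as numerous as the partitions with sum at most $m$ and all parts at most $T$. Truncation at $T$ maps the partitions of $m$ into this last set, and each fibre has at most $m^{m/T}$ elements. Therefore
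$$\log\#\Sg(x)\ge\log p(m)-\frac mT\log m=\pi\sqrt{\frac{2m}3}+O\left(\frac{\sqrt L}{\ell^3}\right),$$
where we used the formula $p(m)\sim\exp(\pi\sqrt{2m/3})/(4\sqrt3\,m)$ of Hardy and Ramanujan \cite{HR}. Substituting the value of $m$ finishes the proof.
\end{proof}

Consequently, the constant in Theorem \ref{main} can be lowered only if many different signatures give the same value of $f$. Balasubramanian and Srivastav expect that $\log\#\F(x)$ itself has order $\sqrt{L/\ell}$. We do not prove the lower bound which that would require.

\end{document}
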